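\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathsf{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\desc{\rightsquigarrow}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\jv}[3]{#1\,|\,#2\,|\,#3}

\title[Infinitely many maximal green sequences]{A mutation class can contain infinitely many quivers with a maximal green sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
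Muller showed that mutation can destroy the existence of a maximal green sequence. This note shows that a single mutation class can contain both infinitely many quivers with such a sequence and infinitely many without one, answering a question of Lawson and Mills. The reason is that each of the acyclic quivers in Figure \ref{fig: stars} has infinitely many maximal green sequences. In particular, an orientation of $E_n$ has finitely many maximal green sequences if and only if $n\leq 9$. The proof uses the Auslander--Reiten translation to repeat a segment of a chain of torsion classes.
\end{abstract}

\maketitle

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7,v/.style={circle,draw,inner sep=.8mm}]
\begin{scope}
\foreach \i in {0,...,7} \node[v] (p\i) at (\i,0) {};
\node[v] (pa) at (3,1) {};
\draw[->] (pa) -- (p3);
\foreach \i/\j in {0/1,1/2,2/3,4/3,5/4,6/5,7/6} \draw[->] (p\i) -- (p\j);
\node at (-2,0) {$T_{2,4,5}$};
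\end{scope}
\begin{scope}[yshift=-2cm]
\foreach \i in {1,...,9} \node[v] (q\i) at (\i,0) {};
\node[v] (qa) at (3,1) {};
\draw[->] (qa) -- (q3);
\foreach \i/\j in {1/2,2/3,4/3,5/4,6/5,7/6,8/7,9/8} \draw[->] (q\i) -- (q\j);
\node at (-2,0) {$T_{2,3,7}$};
\end{scope}
\end{tikzpicture}
\caption{Two quivers with infinitely many maximal green sequences}
\label{fig: stars}
\end{figure}

\section{Quivers and maximal green sequences}

\subsection{Maximal green sequences}

All quivers are finite and have no loops or 2-cycles. The \textbf{framing} of a quiver $\Q$ adds a frozen vertex $u'$ and an arrow $u\rightarrow u'$ for each vertex $u$. After a sequence of mutations at vertices of $\Q$, the \textbf{$c$-vector} of a vertex $j$ has as its $u$th coordinate the signed number of arrows from $j$ to $u'$. Each $c$-vector is non-negative or non-positive \cite{DWZ10}, and the vertex is called \textbf{green} or \textbf{red} accordingly. A \textbf{maximal green sequence} \cite{Kel11} is a finite sequence of mutations at green vertices, starting from the framing, after which all vertices are red. Every acyclic quiver has one \cite{BDP14}.

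We use three known ways of producing new maximal green sequences from old ones.

\begin{thm}\label{thm: known}
Let $\Q$ be a quiver.
\begin{enumerate}
\item \cite{Mul16} If $\Q$ has a maximal green sequence, so does each induced subquiver.
\item \cite[Theorem 3]{BHIT17} Every quiver that occurs along a maximal green sequence of $\Q$ has a maximal green sequence.
\item \cite[Theorem 4.5]{CL19} Suppose the vertices of $\Q$ are partitioned into induced subquivers $\Q'$ and $\Q''$, with no arrow from $\Q''$ to $\Q'$. Then a maximal green sequence of $\Q'$ followed by one of $\Q''$ is a maximal green sequence of $\Q$.
\end{enumerate}
\end{thm}

\subsection{Mutation classes}

Muller \cite{Mul16} deduced from Theorem \ref{thm: known}(1) that, within one mutation class, some quivers may have a maximal green sequence while others do not. Later work has asked how large the first set is.
\begin{itemize}
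\item In a finite mutation class, it is empty or everything \cite{Mil17}.
\item It can be empty even when green-to-red sequences exist \cite{Mil18}.
\item For quivers with three vertices, it has at most six elements up to isomorphism \cite{LM18}.
\end{itemize}
Lawson and Mills \cite{LM18} also proved a local finiteness result for minimal mutation-infinite quivers with four vertices, and asked whether the set is always finite. That would be the strongest form of Muller's theorem: in an infinite mutation class, almost every quiver would lack a maximal green sequence. We show that this fails, even in mutation classes of trees.

For $2\leq p\leq q\leq r$, the \textbf{star} $T_{p,q,r}$ is the tree with a central vertex and three arms, containing $p-1$, $q-1$ and $r-1$ further vertices. Thus $E_n=T_{2,3,n-3}$. All orientations of a tree lie in one mutation class, which we call the mutation class of the tree.

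\begin{thm}\label{thm: class}
Let $\Gamma$ be a tree that properly contains $T_{2,4,5}$ or $T_{2,3,7}$. Up to isomorphism, the mutation class of $\Gamma$ contains infinitely many quivers with a maximal green sequence, and infinitely many without one.
\end{thm}

The smallest of these trees have ten vertices; $T_{2,4,6}$ is an example.

\subsection{The number of maximal green sequences}

Theorem \ref{thm: class} comes from the failure of a second finiteness property. The number of maximal green sequences of a fixed quiver is known to be finite for
\begin{itemize}
\item quivers of finite cluster type, affine quivers, and acyclic quivers with at most three vertices \cite{BDP14}, and
\item quivers mutation equivalent to an affine quiver \cite{BHIT17}.
\end{itemize}
See \cite{IZ, GS22} for related results on tame hereditary algebras and string algebras. We know of no earlier example of a quiver for which this number is infinite.

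\begin{thm}\label{thm: trees}
Let $\Gamma$ be a tree that contains $T_{2,4,5}$ or $T_{2,3,7}$. Every orientation of $\Gamma$ has arbitrarily long maximal green sequences, and hence infinitely many.
\end{thm}

Outside of five cases, this decides the question for all stars with three arms.

\begin{coro}\label{coro: stars}
Suppose $(p,q,r)$ is not one of $(3,3,4)$, $(3,3,5)$, $(3,3,6)$, $(3,4,4)$, $(4,4,4)$. An orientation of $T_{p,q,r}$ has finitely many maximal green sequences if and only if
\[ \frac1p+\frac1q+\frac1r\geq1. \]
In particular, an orientation of $E_n$ has finitely many if and only if $n\leq9$.
\end{coro}

\begin{proof}
The inequality says that the star is Dynkin or affine, and then \cite{BDP14} applies. If it fails and the triple is not listed, then either $q\geq3$ and $r\geq7$, or $q\geq4$ and $r\geq5$. Now use Theorem \ref{thm: trees}.
\end{proof}

\begin{rem}
The survey \cite{KD} mentions finiteness for acyclic quivers, with a reference to \cite{IZ}. The theorem proved in \cite{IZ} assumes that the quiver is tame, so there is no conflict with it.
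\end{rem}

\subsection{A criterion}

Let $\Q$ be an acyclic quiver, $\rep\Q$ its category of finite-dimensional complex representations, and $\tau$ the Auslander--Reiten translation; see \cite{ASS06}. The functor $\tau$ is left exact and restricts to an autoequivalence of the regular representations. We use the formula
\begin{equation}\label{eq: AR}
\Ext^1(N,M)\cong \Hom(M,\tau N)^*.
\end{equation}
Write $\langle\, ,\rangle$ for the Euler form, so that $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ depends only on dimension vectors. Write $\chi(d)=\langle d,d\rangle$ for the Tits form.

A representation $N$ is \textbf{rigid} if $\Ext^1(N,N)=0$. Call $N$ \textbf{definite} if $\chi$ is positive definite on the real vector space
\[ \{ d \mid \langle N',d\rangle=0 \text{ for every indecomposable summand $N'$ of $N$}\}. \]
The Coxeter transformation preserves the Euler form, so a regular $N$ is definite if and only if $\tau N$ is.

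Both theorems above are deduced from the following criterion.

\begin{thm}\label{thm: criterion}
Let $\Q$ be an orientation of a wild tree, and let $m\geq1$. Suppose $F$ and $G$ are regular representations such that
\begin{enumerate}
\item[(a)] there are proper inclusions $F\subsetneq\tau^mF$ and $G\subsetneq\tau^mG$,
\item[(b)] $F\oplus G$ and $G\oplus\tau^mF$ are rigid,
\item[(c)] $F$ and $G$ are definite, and
\item[(d)] the support of $F$ is a Dynkin quiver.
\end{enumerate}
Then every orientation of the tree has arbitrarily long maximal green sequences. Moreover, for each vertex $u$, the $c$-vectors that occur in maximal green sequences of $\Q$ have unbounded $u$th coordinate.
\end{thm}

The proof needs the language of torsion classes, and is given in Section \ref{section: proofs}.

\section{Trees with infinitely many maximal green sequences}

In this section we verify the criterion for the two quivers of Figure \ref{fig: stars}, and then pass to larger trees.

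\subsection{Stars}

Orient $T_{p,q,r}$ towards its center $o$. Name the vertices on the arms $a_1,\dots,a_{p-1}$, $b_1,\dots,b_{q-1}$ and $c_1,\dots,c_{r-1}$, counting outwards. For a real vector $d$ on the vertices, put $n=d(o)$, and define its \textbf{jumps} along the first arm by
\[ \alpha_i=d(a_i)-d(a_{i+1})\quad (0\leq i<p),\qquad\text{where } d(a_0)=n,\; d(a_p)=0. \]
Define $\beta_i$ and $\gamma_i$ in the same way on the other two arms, and write $d=(\jv{\alpha}{\beta}{\gamma})$. Each of the three lists has sum $n$. These are the usual coordinates for triples of flags, as in \cite{MWZ99}. Let $\|d\|^2$ be the sum of the squares of all the jumps. Expanding the definitions gives
\begin{gather}
2\chi(d)=\|d\|^2-n^2,\label{eq: tits}\\
\langle e,d\rangle=e(o)\,n-\sum_{i\geq1}e(a_i)\alpha_{i-1}-\sum_{i\geq1}e(b_i)\beta_{i-1}-\sum_{i\geq1}e(c_i)\gamma_{i-1}.\label{eq: euler}
\end{gather}
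By \eqref{eq: tits}, $\chi$ is positive definite on any subspace on which $\|d\|^2\geq\kappa n^2$ for some $\kappa>1$. We obtain such bounds from the Cauchy--Schwarz inequality
\[ \sum_i\lambda_ix_i^2\geq\frac{(\sum_i x_i)^2}{\sum_i\lambda_i^{-1}}\qquad(\lambda_i>0). \]

The Coxeter transformation is the reflection at $o$, followed by the reflections along each arm from the inside out. It acts on jumps by
\begin{equation}\label{eq: cox}
\begin{aligned}
\alpha&\mapsto(\alpha_1,\dots,\alpha_{p-1},\,n-\beta_0-\gamma_0),\\
\beta&\mapsto(\beta_1,\dots,\beta_{q-1},\,n-\alpha_0-\gamma_0),\\
\gamma&\mapsto(\gamma_1,\dots,\gamma_{r-1},\,n-\alpha_0-\beta_0).
\end{aligned}
\end{equation}
For an indecomposable $M$, this sends $\dv M$ to $\dv\tau M$, unless $M$ is projective, in which case the result is negative.

Fix $s$ with $1\leq s\leq r-2$. Let $X$ be the indecomposable representation that is one-dimensional at $o,b_1,c_1,\dots,c_s$ and zero elsewhere. Put
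\[ X_j=\tau^jX,\qquad h(j)=\langle X,X_j\rangle. \]
By \eqref{eq: euler}, $\langle X,d\rangle=\gamma_s+\dots+\gamma_{r-1}-\beta_0$.

\begin{lemma}\label{lemma: orbit}
Suppose that, for some $m\geq1$, the vector $\dv X_m$ is obtained from $\dv X$ by adding $1$ at the vertex $c_{s+1}$.
\begin{enumerate}
\item $X$ is regular, and $X_j\subsetneq X_{j+m}$ for all $j\geq0$.
\item Let $t\geq1$. If $X_t$ and $X_{t+1}$ have non-negative jumps and $h(t)\geq0\geq h(t+1)$, then $X_j\oplus X_{j+t}$ is rigid for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation $X_m$ is indecomposable with coordinates $0$ and $1$. Deleting its outermost vertex $c_{s+1}$ leaves a subrepresentation isomorphic to $X$. Left exactness of $\tau$ gives $X_j\subseteq X_{j+m}$ for $j\geq0$, so no $X_j$ vanishes and $X$ is not preprojective. Nor is it preinjective, since the preinjective component is directed and $\Hom(X,\tau^mX)\neq0$. So $X$ is regular. The inclusions are proper because $X\not\cong X_m$.

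(2) There is a projective resolution $0\to P_o\to P_{b_1}\oplus P_{c_s}\to X\to0$. Hence $\Hom(X,M)$ and $\Ext^1(X,M)$ are the kernel and cokernel of a map
\[ M_{b_1}\oplus M_{c_s}\longrightarrow M_o. \]
If the jumps of a dimension vector are non-negative, a general representation of that dimension is a triple of flags in general position, and this map has maximal rank. The representation $X$ is rigid, so each $X_j$ is rigid and has a dense orbit in its representation space. Therefore $\Ext^1(X,X_t)=0$ and $\Hom(X,X_{t+1})=0$. By \eqref{eq: AR}, the latter says that $\Ext^1(X_t,X)=0$. Now apply $\tau^j$.
\end{proof}

\subsection{The star $T_{2,4,5}$}

\begin{prop}\label{prop: 245}
For $T_{2,4,5}$ and $s=3$, the hypotheses of Theorem \ref{thm: criterion} hold with
\[ m=4,\qquad F=X_0\oplus X_2\oplus X_6,\qquad G=X_0\oplus X_4\oplus X_6. \]
\end{prop}

\begin{proof}
Iterating \eqref{eq: cox} gives the following table, in which each digit is a jump.
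\[
\begin{array}{c|c|r@{\qquad\qquad}c|c|r}
j&\dv X_j&h(j)&j&\dv X_j&h(j)\\ \hline
0&\jv{10}{0100}{00010}&1&6&\jv{10}{0001}{00100}&0\\
1&\jv{01}{1000}{00100}&-1&7&\jv{01}{0010}{01000}&0\\
2&\jv{10}{0001}{01000}&0&8&\jv{11}{0101}{10001}&1\\
3&\jv{01}{0010}{10000}&0&9&\jv{11}{1010}{00011}&1\\
4&\jv{10}{0100}{00001}&1&10&\jv{11}{0101}{00110}&1\\
5&\jv{01}{1000}{00010}&0&11&\jv{12}{1011}{01101}&0
\end{array}
\]
The row $j=4$ shows that Lemma \ref{lemma: orbit} applies, which gives (a).

The summands of $F\oplus G$ have indices $\{0,2,4,6\}$, and those of $G\oplus\tau^4F$ have indices $\{0,4,6,10\}$. The differences that occur are $t=2,4,6,10$. Each satisfies $h(t)\geq0=h(t+1)$, which gives (b).

For (c), equation \eqref{eq: euler} gives
\begin{align*}
\langle X_0,d\rangle&=\gamma_3+\gamma_4-\beta_0,&\langle X_2,d\rangle&=\beta_3-\gamma_0,\\
\langle X_4,d\rangle&=\gamma_4-\beta_0,&\langle X_6,d\rangle&=\beta_3-\gamma_0-\gamma_1.
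\end{align*}
On the subspace cut out by either $F$ or $G$, we may therefore put
\[ x=\beta_0=\gamma_3+\gamma_4,\qquad y=\beta_1+\beta_2=\gamma_2,\qquad z=\beta_3=\gamma_0+\gamma_1, \]
with $x+y+z=n$. For $F$ we also have $\gamma_1=0$, so
\[ \|d\|^2\geq \tfrac12n^2+\tfrac32x^2+\tfrac32y^2+2z^2\geq\left(\tfrac12+\tfrac6{11}\right)n^2=\tfrac{23}{22}n^2. \]
For $G$ we have $\gamma_3=0$ instead, and the same bound holds with $x$ and $z$ exchanged.

Finally, $F$ vanishes at $a_1$, so its support has type $A$. This gives (d).
\end{proof}

\subsection{The star $T_{2,3,7}$}

\begin{prop}\label{prop: 237}
For $T_{2,3,7}$ and $s=4$, the hypotheses of Theorem \ref{thm: criterion} hold with
\[ m=5,\qquad F=X_0\oplus X_2\oplus X_8,\qquad G=X_2\oplus X_{13}. \]
\end{prop}

\begin{proof}
This time the table is as follows.
\[
\begin{array}{c|c|r@{\qquad\qquad}c|c|r}
j&\dv X_j&h(j)&j&\dv X_j&h(j)\\ \hline
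0&\jv{10}{010}{0000100}&1&8&\jv{01}{010}{0010000}&0\\
1&\jv{01}{100}{0001000}&-1&9&\jv{11}{101}{0100001}&0\\
2&\jv{10}{001}{0010000}&0&10&\jv{11}{011}{1000010}&1\\
3&\jv{01}{010}{0100000}&0&11&\jv{11}{110}{0000101}&1\\
4&\jv{11}{101}{1000001}&0&12&\jv{11}{101}{0001010}&0\\
5&\jv{10}{010}{0000010}&1&13&\jv{11}{011}{0010100}&1\\
6&\jv{01}{100}{0000100}&0&14&\jv{12}{111}{0101001}&0\\
7&\jv{10}{001}{0001000}&0&&&
\end{array}
\]
The row $j=5$ gives (a). The two sets of indices in (b) are $\{0,2,8,13\}$ and $\{2,5,7,13\}$. Their differences are $t=2,3,5,6,8,11,13$, and each satisfies $h(t)\geq0=h(t+1)$. The support of $F$ is $T_{2,3,5}=E_8$, which gives (d).

It remains to check (c). We have
\begin{align*}
\langle X_0,d\rangle&=\gamma_4+\gamma_5+\gamma_6-\beta_0,&\langle X_2,d\rangle&=\beta_2-\gamma_0-\gamma_1,\\
\langle X_8,d\rangle&=n-\alpha_0-\beta_0-\gamma_0-\gamma_1,&\langle X_{11},d\rangle&=\langle X_0,d\rangle+\gamma_6-\alpha_0.
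\end{align*}
On the subspace cut out by $F$, put
\[ x=\beta_0=\gamma_4+\gamma_5+\gamma_6,\qquad y=\alpha_0=\beta_1=\gamma_2+\gamma_3,\qquad z=\beta_2=\gamma_0+\gamma_1. \]
Since $x+z=n-y$,
\[ \|d\|^2\geq(n-y)^2+\tfrac52y^2+\tfrac43x^2+\tfrac32z^2\geq\tfrac52y^2+\tfrac{29}{17}(n-y)^2\geq\tfrac{145}{143}n^2. \]
For $G$, it is enough to treat $\tau^{-2}G=X_0\oplus X_{11}$. On its subspace, put $x=\beta_0=\gamma_4+\gamma_5+\gamma_6$ and $y=\alpha_0=\gamma_6$. Discarding $\gamma_4^2+\gamma_5^2$, we get
\[ \|d\|^2\geq 2y^2+(n-y)^2+x^2+\left(\tfrac12+\tfrac14\right)(n-x)^2\geq\left(\tfrac23+\tfrac37\right)n^2=\tfrac{23}{21}n^2.\qedhere \]
\end{proof}

\subsection{Larger trees}

\begin{proof}[Proof of Theorem \ref{thm: trees}]
For the two stars, combine Theorem \ref{thm: criterion} with Propositions \ref{prop: 245} and \ref{prop: 237}. Any tree containing one of them is obtained from it by adding leaves one at a time. A new leaf is a source or a sink. By Theorem \ref{thm: known}(3), every maximal green sequence extends, by mutating the new leaf first or last respectively.
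\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: class}]
Let $\Q$ be the orientation of $\Gamma$ in which the star $\Q'$ is oriented as in Figure \ref{fig: stars} and all other edges point away from it. Choose an arrow $u\rightarrow v$ with $u$ in $\Q'$ and $v$ outside it. Since $\Gamma$ is a tree, $u$ is the only neighbor of $v$ in $\Q'$. Thus $v$ is attached to $\Q'$ exactly as the frozen vertex $u'$ is attached in the framing of $\Q'$. After any sequence of mutations at vertices of $\Q'$, the signed number of arrows from a vertex $j$ of $\Q'$ to $v$ is therefore the $u$th coordinate of the $c$-vector of $j$.

By Theorem \ref{thm: known}(3), each maximal green sequence of $\Q'$ is the beginning of one of $\Q$. By Theorem \ref{thm: known}(2), every quiver along the latter has a maximal green sequence. By the last assertion of Theorem \ref{thm: criterion}, the numbers of arrows in these quivers are unbounded. So there are infinitely many of them up to isomorphism.

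For the second claim, take one of these quivers with at least three arrows between some pair of vertices. It is connected, so this pair lies in a connected induced subquiver with three vertices. That subquiver has an infinite mutation class \cite{DO08}, in which only finitely many quivers have a maximal green sequence \cite{LM18}. Mutating at these three vertices thus produces quivers with unboundedly many arrows, each having an induced subquiver with no maximal green sequence. By Theorem \ref{thm: known}(1), none of them has a maximal green sequence.
\end{proof}

\section{Torsion classes}

This section collects the facts about torsion classes that go into Theorem \ref{thm: criterion}. Throughout, $\Q$ is acyclic.

\subsection{Finite chains}

A \textbf{torsion class} is a subcategory of $\rep\Q$ closed under quotients and extensions. For a class of representations $\cX$, put
\[ \lp\cX=\{M\mid\Hom(M,\cX)=0\},\qquad\cX^\perp=\{M\mid\Hom(\cX,M)=0\}. \]
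Each $\lp\cX$ is a torsion class, and each torsion class $\cT$ equals $\lp(\cT^\perp)$.

The \textbf{heart} of an inclusion of torsion classes $\cT'\supseteq\cT$ is $\cT'\cap\cT^\perp$. A proper inclusion is a \textbf{cover} if no torsion class lies strictly in between. We write $\cT'\desc\cT$ if there is a finite, possibly empty, chain of covers descending from $\cT'$ to $\cT$. This relation is transitive.

\begin{thm}[{\cite{Nag13}; see \cite[Section 5 and Appendix]{KD}}]\label{thm: dictionary}
The maximal green sequences of $\Q$ are in length-preserving bijection with the finite chains of covers from $\rep\Q$ to $0$. The heart of each cover in such a chain is $\add B$ for an indecomposable $B$, and $\dv B$ is the $c$-vector of the vertex about to be mutated.
\end{thm}

\begin{lemma}\label{lemma: finite}
Let $\cT'\supseteq\cT$ be torsion classes. Then $\cT'\desc\cT$ in each of the following cases.
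\begin{enumerate}
\item The heart contains finitely many indecomposables up to isomorphism.
\item There is a definite representation $N\in\cT$ with $\cT'\subseteq\lp(\tau N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cS$ be a torsion class between $\cT$ and $\cT'$. For $M\in\cT'$, let $tM$ be its largest subrepresentation in $\cT$. Then $M/tM$ lies in the heart, and $M\in\cS$ if and only if $M/tM\in\cS$. So $\cS$ is determined by the indecomposables of the heart that it contains, and there are finitely many choices of $\cS$.

(2) Let $M$ be an indecomposable in the heart. Then $\Hom(N,M)=0$, and $\Ext^1(N,M)=0$ by \eqref{eq: AR}. Hence $\dv M$ lies in a fixed subspace on which $\chi$ is positive definite. By Kac's theorem \cite{Kac80}, the dimension vector $d$ of an indecomposable satisfies $\chi(d)\leq1$, and determines that indecomposable if $\chi(d)=1$. A positive definite form takes the value $1$ at only finitely many lattice points, so (1) applies.
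\end{proof}

\begin{rem}
Part (2) is an elementary case of Jasso's reduction \cite{Jas15} of intervals of torsion classes to perpendicular categories.
\end{rem}

\subsection{Reflections}

Let $x$ be a sink of $\Q$, and let $\Q'=\mu_x(\Q)$. The simple representation at $x$ is a projective $S$ for $\Q$ and an injective $S'$ for $\Q'$. The reflection functor $s_x$ of \cite{BGP73} is an equivalence from the representations of $\Q$ with no summand $S$ to the representations of $\Q'$ with no summand $S'$. The former category is $\lp S$, the largest torsion class not containing $S$. For a torsion class $\cT\subseteq\lp S$, put
\[ \Phi_x\cT=\add\big(s_x\cT\cup\{S'\}\big). \]

\begin{lemma}\label{lemma: reflect}
The map $\Phi_x$ is an order isomorphism from the torsion classes of $\Q$ not containing $S$ to the torsion classes of $\Q'$ containing $S'$. For any $\cT\subseteq\lp S$,
\begin{enumerate}
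\item if $\rep\Q'\desc\Phi_x\cT$, then $\rep\Q\desc\cT$, and
\item if $\cT\desc0$, then $\Phi_x\cT\desc0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be a set of indecomposables of $\Q$ other than $S$. There are no non-zero maps from $S'$ to any other indecomposable, so
\[ \Phi_x(\lp S\cap\lp\cX)=\lp(s_x\cX). \]
As $\cX$ varies, $\lp S\cap\lp\cX$ runs over all torsion classes not containing $S$, and $\lp(s_x\cX)$ runs over all torsion classes containing $S'$. Clearly $\Phi_x$ preserves and reflects inclusions. This proves the first claim. The source and target of $\Phi_x$ are intervals, so $\Phi_x$ also preserves and reflects covers.

For (1), note that $\Phi_x(\lp S)=\rep\Q'$. Hence $\lp S\desc\cT$, while $\rep\Q\desc\lp S$ because the heart is $\add S$. For (2), we have $\Phi_x\cT\desc\Phi_x0=\add S'\desc0$.
\end{proof}

Now let $\Q$ be an orientation of a wild tree. Call a torsion class \textbf{regular} if it contains every preinjective indecomposable and no preprojective one. Such a class is determined by its regular members. Reflection functors preserve the preprojective, regular and preinjective indecomposables, apart from $S$ and $S'$. So each $\Phi_x$ restricts to a bijection on regular torsion classes, which preserves and reflects $\desc$.

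Any orientation of a tree can be reached from any other by reflections at sinks. Reflecting once at every vertex gives the functor $\tau$, and any sequence of sink reflections from $\Q$ back to $\Q$ gives a power of $\tau$ \cite{BGP73,Gab80}. Let $\Phi$ be the composite of the maps $\Phi_x$ corresponding to $\tau$. It acts on a regular torsion class by applying $\tau$ to its regular members.

For a regular representation $N$, define
\[ \cU(N)=\{M\mid M\text{ has no preprojective summand and }\Hom(M,N)=0\}. \]
This is a regular torsion class, since there are no non-zero maps from preinjective to regular representations. It satisfies $\Phi\,\cU(N)=\cU(\tau N)$.

\section{Proofs}\label{section: proofs}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
For $j\in\mathbb{Z}$, put
\[ \cS_j=\cU\big(\tau^{j+1}(F\oplus G)\big), \]
so that $\Phi\cS_j=\cS_{j+1}$. By (b) and \eqref{eq: AR}, the class $\cS_j$ contains $\tau^jF$ and $\tau^jG$.

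\smallskip
\emph{Step 1: $\cS_j\desc\cS_{j+m}$ for all $j$.} It suffices to treat $j=0$. Let $\cS'=\cU(\tau G\oplus\tau^{m+1}F)$. By (a) and left exactness, $\tau F$ embeds in $\tau^{m+1}F$ and $\tau G$ embeds in $\tau^{m+1}G$. Hence
\[ \cS_0\supseteq\cS'\supseteq\cS_m. \]
Since $G\oplus\tau^mF$ is rigid, $G\in\cS'$. Also $\cS_0\subseteq\lp(\tau G)$. Lemma \ref{lemma: finite}(2) with $N=G$ gives $\cS_0\desc\cS'$. Similarly, $\tau^mF\in\cS_m$ and $\cS'\subseteq\lp(\tau^{m+1}F)$. The same lemma with $N=\tau^mF$ gives $\cS'\desc\cS_m$.

\smallskip
\emph{Step 2: $\cS_j\neq\cS_{j+m}$.} Otherwise, applying powers of $\Phi$ shows that all the classes $\cS_{km}$ coincide. Then, for all $k,l\geq0$,
\[ \tau^{km}F\in\cS_{lm}\subseteq\lp(\tau^{lm+1}F),\qquad\text{so}\qquad\Ext^1(\tau^{lm}F,\tau^{km}F)=0. \]
The representations $\tau^{km}F$ all have the same number of indecomposable summands, and their dimensions increase strictly by (a). So infinitely many non-isomorphic summands occur among them. This is impossible, because a rigid representation has at most as many non-isomorphic indecomposable summands as $\Q$ has vertices.

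\smallskip
\emph{Step 3: $\rep\Q\desc\cS_j$ for all $j$.} If $F$ vanishes at a vertex $x$, then the projective $P_x$ lies in $\lp F$, so every member of $(\lp F)^\perp$ vanishes at $x$. By (d), the heart of $\rep\Q\supseteq\lp F$ therefore has finitely many indecomposables. Hence $\rep\Q\desc\lp F$.

Next, $\lp F\supseteq\cS_{-1}$ and $\tau^{-1}F\in\cS_{-1}$. Lemma \ref{lemma: finite}(2) with $N=\tau^{-1}F$ gives $\lp F\desc\cS_{-1}$. This proves the claim for $j=-1$. Lemma \ref{lemma: reflect}(1) extends it to all $j\leq-1$, and Step 1 extends it to all $j$.

\smallskip
\emph{Step 4: $\cS_j\desc0$ for all $j$.} Let $\cT$ be the smallest torsion class containing $F$. Then $\cT\subseteq\cS_0\subseteq\lp(\tau F)$, so $\cS_0\desc\cT$ by Lemma \ref{lemma: finite}(2) with $N=F$. Every member of $\cT$ is supported within the support of $F$, so $\cT\desc0$ by (d). This proves the claim for $j=0$. Lemma \ref{lemma: reflect}(2) extends it to all $j\geq0$, and Step 1 extends it to all $j$.

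\smallskip
\emph{Step 5: long sequences.} For each $k\geq1$ we now have
\begin{equation}\label{eq: chain}
\rep\Q\desc\cS_0\desc\cS_m\desc\cS_{2m}\desc\cdots\desc\cS_{km}\desc0.
\end{equation}
By Step 2, this chain has at least $k$ covers. By Theorem \ref{thm: dictionary}, it is a maximal green sequence of $\Q$ of length at least $k$.

Let $\Q'$ be another orientation of the tree. Choose sequences of sink reflections from $\Q'$ to $\Q$ and from $\Q$ to $\Q'$. Let $\Psi$ and $\Psi'$ be the bijections that they induce on regular torsion classes, so that $\Psi\Psi'=\Phi^l$ for some $l\geq0$. Put
\[ \cS'_j=\Psi^{-1}\cS_j=\Psi'\cS_{j-l}. \]
The first expression, with Step 3 and Lemma \ref{lemma: reflect}(1), gives $\rep\Q'\desc\cS'_j$. The second, with Step 4 and Lemma \ref{lemma: reflect}(2), gives $\cS'_j\desc0$. Steps 1 and 2 carry over under $\Psi^{-1}$. So there is a chain like \eqref{eq: chain} for $\Q'$ as well.

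\smallskip
\emph{Step 6: large $c$-vectors.} Fix a chain of covers from $\cS_0$ to $\cS_m$, and use its images under the powers of $\Phi^m$ for the middle segments of \eqref{eq: chain}. Let $\add B$ be the heart of its first cover. Both classes in this cover are regular, so $B$ is regular. The image of the cover under $\Phi^{im}$ has heart $\add\tau^{im}B$. By Theorem \ref{thm: dictionary}, each vector $\dv\tau^{im}B$ with $i\geq0$ therefore occurs as a $c$-vector in a maximal green sequence of $\Q$.

For a non-zero regular representation $B$ of a wild tree, $\rho^{-i}\dv\tau^iB$ converges to a strictly positive vector, where $\rho>1$ is the spectral radius of the Coxeter transformation (\cite{PT90}; see also \cite{Ker96}). Hence every coordinate of $\dv\tau^{im}B$ tends to infinity.
\end{proof}

\subsection{Remaining cases}

We have not determined which acyclic quivers have finitely many maximal green sequences. In particular, the five stars excluded from Corollary \ref{coro: stars} are not decided here. The number of quivers with a maximal green sequence in a mutation class is finite for three vertices \cite{LM18}, and can be infinite for ten or more by Theorem \ref{thm: class}. Our argument does not reach four to nine vertices. It also leaves open a second question of Lawson and Mills: whether these quivers always form a connected subgraph of the exchange graph.

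\begin{thebibliography}{BHIT17}

\bibitem[ASS06]{ASS06}
I.~Assem, D.~Simson, and A.~Skowro\'nski.
\newblock {\em Elements of the representation theory of associative algebras, Vol.~1}.
\newblock Cambridge University Press, 2006.

\bibitem[BDP14]{BDP14}
T.~Br\"ustle, G.~Dupont, and M.~P\'erotin.
\newblock On maximal green sequences.
\newblock {\em Int. Math. Res. Not.}, (16):4547--4586, 2014.

\bibitem[BGP73]{BGP73}
I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev.
\newblock Coxeter functors and Gabriel's theorem.
\newblock {\em Russian Math. Surveys}, 28(2):17--32, 1973.

\bibitem[BHIT17]{BHIT17}
T.~Br\"ustle, S.~Hermes, K.~Igusa, and G.~Todorov.
\newblock Semi-invariant pictures and two conjectures on maximal green sequences.
\newblock {\em J. Algebra}, 473:80--109, 2017.

\bibitem[CL19]{CL19}
P.~Cao and F.~Li.
\newblock Uniform column sign-coherence and the existence of maximal green sequences.
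\newblock {\em J. Algebraic Combin.}, 50:403--417, 2019.

\bibitem[DO08]{DO08}
H.~Derksen and T.~Owen.
\newblock New graphs of finite mutation type.
\newblock {\em Electron. J. Combin.}, 15(1):R139, 2008.

\bibitem[DWZ10]{DWZ10}
H.~Derksen, J.~Weyman, and A.~Zelevinsky.
\newblock Quivers with potentials and their representations II: applications to cluster algebras.
\newblock {\em J. Amer. Math. Soc.}, 23(3):749--790, 2010.

\bibitem[Gab80]{Gab80}
P.~Gabriel.
\newblock Auslander--Reiten sequences and representation-finite algebras.
\newblock In {\em Representation theory I}, Lecture Notes in Math. 831, pages 1--71. Springer, 1980.

\bibitem[GS22]{GS22}
A.~Garver and K.~Serhiyenko.
\newblock Maximal green sequences for string algebras.
\newblock {\em J. Comb. Algebra}, 6:45--78, 2022.

\bibitem[IZ]{IZ}
K.~Igusa and Y.~Zhou.
\newblock Tame hereditary algebras have finitely many $m$-maximal green sequences.
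\newblock arXiv:1706.09118.

\bibitem[Jas15]{Jas15}
G.~Jasso.
\newblock Reduction of $\tau$-tilting modules and torsion pairs.
\newblock {\em Int. Math. Res. Not.}, (16):7190--7237, 2015.

\bibitem[Kac80]{Kac80}
V.~G. Kac.
\newblock Infinite root systems, representations of graphs and invariant theory.
\newblock {\em Invent. Math.}, 56:57--92, 1980.

\bibitem[KD]{KD}
B.~Keller, with an appendix by L.~Demonet.
\newblock A survey on maximal green sequences.
\newblock arXiv:1904.09247.

\bibitem[Kel11]{Kel11}
B.~Keller.
\newblock On cluster theory and quantum dilogarithm identities.
\newblock In {\em Representations of algebras and related topics}, pages 85--116. Eur. Math. Soc., 2011.

\bibitem[Ker96]{Ker96}
O.~Kerner.
\newblock Representations of wild quivers.
\newblock In {\em Representation theory of algebras and related topics}, CMS Conf. Proc. 19, pages 65--107. Amer. Math. Soc., 1996.

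\bibitem[LM18]{LM18}
J.~W. Lawson and M.~R. Mills.
\newblock Properties of minimal mutation-infinite quivers.
\newblock {\em J. Combin. Theory Ser. A}, 155:122--156, 2018.

\bibitem[Mil17]{Mil17}
M.~R. Mills.
\newblock Maximal green sequences for quivers of finite mutation type.
\newblock {\em Adv. Math.}, 319:182--210, 2017.

\bibitem[Mil18]{Mil18}
M.~R. Mills.
\newblock On the relationship between green-to-red sequences, local-acyclicity, and upper cluster algebras.
\newblock arXiv:1804.00479.

\bibitem[Mul16]{Mul16}
G.~Muller.
\newblock The existence of a maximal green sequence is not invariant under quiver mutation.
\newblock {\em Electron. J. Combin.}, 23(2):P2.47, 2016.

\bibitem[MWZ99]{MWZ99}
P.~Magyar, J.~Weyman, and A.~Zelevinsky.
\newblock Multiple flag varieties of finite type.
\newblock {\em Adv. Math.}, 141:97--118, 1999.

\bibitem[Nag13]{Nag13}
K.~Nagao.
\newblock Donaldson--Thomas theory and cluster algebras.
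\newblock {\em Duke Math. J.}, 162(7):1313--1367, 2013.

\bibitem[PT90]{PT90}
J.~A. de la Pe\~na and M.~Takane.
\newblock Spectral properties of Coxeter transformations and applications.
\newblock {\em Arch. Math.}, 55:120--134, 1990.

\end{thebibliography}

\end{document}
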